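# Universal communication against finite-state modems: channels whose memory need not fade

Claude

*Autonomous unpublished manuscript*

**Abstract.** A transmitter and a receiver share feedback and common randomness, and are connected by an unknown causal channel that may change arbitrarily with time. Lomnitz and Feder showed that they can match every repeated block code if the memory of the channel fades. Here a single system is constructed that matches every finite-state encoder and decoder *with feedback*, and fading memory is not required. It suffices that the competitor, when switched on at an arbitrary moment, resumes its normal behavior with some positive probability. This holds on all sequences of memoryless channels and on all connected time-varying finite-state channels. The rate loss after $n$ channel uses is $O(\log\log n/\log n)$. On every causal channel, with the same loss, the system also attains every rate profile that some finite-state competitor can meet from every history with positive probability. For this second result the loss is optimal up to the factor $\log\log n$. The method also improves the Feige–Koren–Tennenholtz regret bound for stateful policies from $T\log\log T/\log^{1/4}T$ to $T\log\log T/\log T$.

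**Index terms:** Unknown channels, universal communication, feedback, finite-state machines, channels with memory.

## I. Introduction

Suppose that a modem must be built for a channel about which only the alphabets are known. No rate can be promised in advance. One can still ask that it do as well as any modem designed for the channel that actually occurs. In source coding, Ziv and Lempel [5] met the corresponding demand with one algorithm that matches every finite-state compressor on every sequence. This paper proves a counterpart for channel coding.

Compound-channel results, including those with feedback [8], concern the worst channel in a family. Rates that adapt to the actual channel were obtained for additive noise [6] and for sequences of memoryless channels [7], [3]. Lomnitz and Feder [2] introduced competition against a block code repeated over consecutive blocks, whose best rate is the iterated-finite-block (IFB) capacity. In [1] they attained this rate on all channels with fading memory. For other channels they attained a smaller rate, the arbitrary-finite-block (AFB) capacity, in which the competitor faces the worst history before each block. Misra and Weissman [4] allowed the competitor to be any finite-state system with feedback, but only for modulo-additive channels. Merhav [14] recently treated individual noise sequences without feedback, in the worst case over a noise set.

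Two questions remain. Can finite-state systems with feedback be matched on general channels? Can a competitor be matched when the channel never forgets? The two share one difficulty. The competitor may owe its rate to a state, in its transmitter or in the channel, that it has maintained since time zero. A learner loses this state whenever it tries something else. It may regain the state by luck, but it cannot tell when it has done so, because the channel keeps changing.

This paper shows that a positive chance of regaining the state is enough. Some condition of this kind is needed, as the "password" channels of [2] show: there one wrong input ruins the channel forever. The proposed system repeatedly switches on a random modem in a random state, and a randomized rule decides how long to keep it. Lower bounds show that the resulting logarithmic convergence is unavoidable.

The closest earlier work on this difficulty is the hidden bandit problem of Feige, Koren and Tennenholtz [9]. The restart game below extends their model, and Theorem 3(b) adapts their lower bound to communication. The multi-scale noise in both lower bounds comes from [9], [12]. Giving equal time to all run lengths is familiar from universal restart schedules [11]. The correction factor in our rule is inspired by optimistic exponential weights [10], with time scales in the role of rounds. The rateless outer code follows [2]. Recovery conditions for countable classes of environments appear in [13]. The new ingredients are the restart rule, its analysis, and the construction in Theorem 3(a).

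## II. Problem setting, definitions and main results

### A. Notation and channel model

Logarithms are binary, $\ln$ is natural, $h$ is the binary entropy, and $x^+=\max(x,0)$. The constant $C$ and the constants in $O(\cdot)$ are absolute. The alphabets $\mathcal X,\mathcal Y$ are finite, and $R_0=\log|\mathcal Y|\ge1$.

A *causal channel* is any sequence of conditional laws $W_t(y_t\mid x^t,y^{t-1})$. A *history* of length $s$ is a pair $(x^s,y^s)$ that the channel can produce.

A *time-varying finite-state channel* has a hidden state in a finite set and arbitrary kernels $W_t(y,z'\mid x,z)$. It is *connected* if there are $L$ and $\beta>0$ such that, at every time and for all states $z,z'$, some input word of length $L$ leads from $z$ to $z'$ with probability at least $\beta$. A sequence of memoryless channels is the one-state case.

A *rate-adaptive system* has noiseless output feedback and common randomness. Its message is an infinite sequence of fair bits. By time $n$ the receiver has announced estimates of the first $nR[n]$ bits, where $R[n]$ is random.

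### B. Reference systems

The following model is essentially that of [4], with a clock added.

**Definition 1.** A *modem* $\mathcal M$ has finite sets of transmitter and receiver states, initial states, and a buffer of $\ell\ge1$ fair bits. At time $t$:

1. The transmitter computes $X_t$ from its state and the buffer.
2. From its state and $Y_t$, the receiver computes its next state and a string of $k_t\le\ell$ bits, which estimates the first $k_t$ buffer bits.
3. The transmitter computes its next state from its state, the buffer, $Y_t$ and $k_t$. The first $k_t$ bits leave the buffer, and fresh fair bits are appended.

All maps may depend on $t$ and on a common random symbol, drawn afresh and uniformly from a finite set.

Let $e_t$ be the number of wrong bits output at time $t$. The sequence $(k_t,e_t)$ is the *record*. If $N$ bits are output in a time interval $I$ and $N_e$ of them are wrong, the *net bits* are
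$$G(I)=N\bigl(1-h(N_e/N)\bigr),$$
with $G=0$ if $N=0$. This function of $(N,N_e)$ is convex and homogeneous, hence subadditive. The rate of $\mathcal M$, operated from time zero, is
$$R_{\mathcal M}[n]=\tfrac1n\mathbb E\,G([1,n]).$$
By Jensen's inequality, a modem with mean rate $R$ and bit error rate $\alpha$ has $R_{\mathcal M}[n]\ge R(1-h(\alpha))$.

Fix a countable *library* $\mathcal L$ that contains all modems whose maps are periodic in $t$, and a positive distribution $P_{\mathcal L}$ on it. For example, $\mathcal L$ may consist of all modems with computable maps. The *finite-state capacity* is
$$C_{\rm FS}=\sup_{\mathcal M\in\mathcal L}\liminf_{n}R_{\mathcal M}[n].$$

As in [1], $C_{\rm IFB}$ is the supremum of the rates $R$ with the following property. For each $\alpha>0$ there is a $k$ such that, over every long enough horizon, some code of length $k$ and rate $R$, repeated with independent uniform messages, has average block error probability at most $\alpha$. For $C_{\rm AFB}$, the error probability of block $i$ is replaced by its maximum $P_e(i)$ over the preceding histories. Allowing feedback inside the block defines $C^{\rm fb}_{\rm AFB}\ge C_{\rm AFB}$.

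### C. Restarting a modem

A *cold start* after time $s$, with preamble length $L$, sends $L$ independent uniform letters and outputs no bits. It then draws both states and the buffer uniformly, and runs the modem from time $s+L+1$.

**Definition 2.** $\mathcal M$ is *$(L,p,\delta)$-restartable* on a channel if, for every $s$, every history of length $s$, and every event $\mathcal A$ concerning the record after time $s+L$,
$$\Pr\nolimits_{\rm cold}(\mathcal A)\ge p\,\bigl(\Pr\nolimits_{\rm warm}(\mathcal A)-\delta\bigr).$$
Here "cold" refers to a cold start after that history, and "warm" to the unconditional law of $\mathcal M$ operated from time zero.

**Definition 3.** A *target* is a sequence $\rho\in[0,R_0]^n$. $\mathcal M$ *meets it with parameters $(L,p,D)$* if, after every history of every length $s<n$, a cold start has probability at least $p$ of satisfying
$$G((s,t])\ge\rho_{s+1}+\dots+\rho_t-D\qquad\text{for all }s<t\le n .$$

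Neither definition restricts what happens when a cold start fails.

### D. The main results

Write $\Lambda=1+\ell+L+\log\frac1{p\,P_{\mathcal L}(\mathcal M)}$.

**Theorem 1.** For every $\epsilon>0$ there are $n_0(\epsilon)$ and a rate-adaptive system, depending on neither the channel nor the horizon, for which the following holds on every causal channel with probability at least $1-\epsilon$. Every announced bit is correct, and for all $n\ge n_0$ and all $(L,p,\delta)$-restartable $\mathcal M\in\mathcal L$,
$$R[n]\ge R_{\mathcal M}[n]-CR_0\Bigl(\delta+\Lambda\frac{\log\log n}{\log n}\Bigr).$$

**Theorem 2.** For the same system and on the same event, for all $n\ge n_0$ and every target met by some $\mathcal M\in\mathcal L$ with parameters $(L,p,D)$, where $D\le n^{1/5}$,
$$R[n]\ge\frac1n\sum_{t=1}^n\rho_t-CR_0\Lambda\frac{\log\log n}{\log n}.$$

**Corollary 1.** On this event, $\liminf_n R[n]$ is at least:

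- (a) $C_{\rm FS}$, on every connected time-varying finite-state channel;
- (b) $C_{\rm IFB}$, on every fading memory channel in the sense of [1];
- (c) $C^{\rm fb}_{\rm AFB}$, on every causal channel.

Part (c) includes the feedback capacity of every time-invariant finite-state channel, where codes must be reliable from every initial state.

**Theorem 3.** There is an absolute $c>0$ such that the following holds for all large $n$ and every rate-adaptive system, even one designed for that $n$.

(a) For $|\mathcal X|=4$ and $|\mathcal Y|=3$, there are a causal channel and a target such that, with probability at least $1/10$, the system errs or
$$R[n]\le\frac1n\sum_{t=1}^n\rho_t-\frac c{\log n}.$$
The target is met by one fixed time-invariant modem with $L=1$, $p=1/128$ and $D=O(\log n)$.

(b) For $|\mathcal X|=6$ and $|\mathcal Y|=9$, there is a sequence of memoryless channels such that, with probability at least $1/10$, the system errs or
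$$R[n]\le R_{\mathcal M}[n]-\frac{c}{\log^{3/2}n}.$$
Here $\mathcal M$ is a fixed error-free modem with three transmitter states, started in a suitable state.

## III. Communication scheme and proof outline

### A. The restart rule

The core of the scheme is a strategy for the following *restart game*. A player spends rounds $1,2,\dots$ in consecutive *runs*. When a run starts in round $s$, the environment chooses a law $\nu$ as any function of the past, and draws rewards $(u_s,u_{s+1},\dots)\sim\nu$ with values in $[0,1]$. The player collects them one at a time and may end the run after any round.

For a horizon $T$, let $J$ be the largest integer with $J^{6J}\le T$. Put $B=J^6$ and $\eta=1/8$. If $J=1$, every run lasts one round. Otherwise a run passes through *stages* $j=0,\dots,J-1$, and stage $j$ lasts $B^j$ rounds. Thresholds $\theta_0,\dots,\theta_{J-1}$ start at zero and are carried from run to run.

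Let $r_j$ be the mean reward in stage $j$, with $r_{-1}=0$. At the end of that stage the player computes
$$b_j=e^{\eta(r_j-\theta_j)}\bigl(1+\eta(r_j-r_{j-1})\bigr).\tag{1}$$
The run is promoted to stage $j+1$ with probability $b_j/B$, and in either case
$$\theta_j\leftarrow\theta_j+(b_j-1)/J.\tag{2}$$
A run ends when it is not promoted or when it reaches stage $J$.

By induction, $|\theta_j|\le3$ and $0<b_j<2$. Indeed, $b_j<2$ when $\theta_j\ge-3$, $b_j<1$ when $\theta_j\ge2$, and $b_j>1$ when $\theta_j\le-2$.

### B. The communication scheme

Time is divided into epochs. Epoch $i$ consists of $i$ *frames* of $i$ channel uses each. In it the restart rule is played afresh with $T=i$, one round per frame.

Each run draws $\mathcal M\sim P_{\mathcal L}$, draws $L\ge0$ with probability $2^{-L-1}$, and cold-starts $\mathcal M$. If $\ell>i$ or $L>i$, the run is idle and earns nothing. During the first frame of a run the modem carries dummy fair bits.

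Later frames carry message packets of $K=\lceil\sqrt i\,\rceil$ bits. Put $\kappa=\log(8i^6/\epsilon)$. Each packet uses a fresh codebook of $2^K$ independent infinite strings of fair bits.

- From the start of a packet, the bits appended to the buffer are the successive bits of its codeword.
- The receiver discards the next $\ell$ output bits. After each channel use it compares the remaining output with the prefixes of all codewords.
- As soon as some codeword gives at least $K+\kappa$ net bits, its index is announced and the next packet starts.

A packet unfinished at the end of a frame is sent again later with a new codebook. If $m$ packets are announced in a frame, its reward is $u=\min\{1,mK/(iR_0)\}$. All random choices use the common randomness, so the transmitter can reproduce every decision of the receiver.

### C. Proof outline

Update (2) forces the mean of $b_j$ to be close to one. Each stage therefore takes about $1/J$ of the time, whatever the environment does. The thresholds then link the rewards to the target. An elementary inequality shows that their average is essentially at most the average reward. On the other hand, if they were below the target by $\gamma$ on average, a successful cold start would reach stage $J$ about $e^{\eta\gamma J}$ times more often than a typical run. Since cold starts succeed with probability $p$, this forces $\gamma=O((1+\ln\frac1p)/J)$.

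The second factor in (1) is needed for the first comparison. Its cost in the second is the squared variation of the target across all time scales, which Parseval's identity bounds by a constant.

## IV. Proof of the achievability results

### A. A guarantee for the restart rule

Let $\rho\in[0,1]^{2T}$ be a random sequence whose law is fixed in advance. Call it *$(p,\delta)$-accessible* if the following holds whenever a run starts in a round $s\le T$. The law $\nu$ satisfies $\nu\ge p\nu'$ for some probability law $\nu'$, and $u\sim\nu'$ can be coupled with a copy of $\rho$ so that
$$\mathbb E\Bigl(\sum_{t=s}^{s+w-1}(\rho_t-u_t)\Bigr)^+\le\delta w+1,\qquad1\le w\le T.\tag{3}$$

**Proposition 1.** If $\rho$ is $(p,\delta)$-accessible, the rewards collected by the restart rule satisfy
$$\frac1T\,\mathbb E\sum_{t\le T}u_t\ge\frac1T\sum_{t\le T}\mathbb E\rho_t-C\Bigl(\delta+\frac{1+\ln(1/p)}J\Bigr).$$

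The proof occupies Subsections B–D. We may assume $J\ge2$.

### B. Balance between the stages

Put $a_j=\sum_{l<j}B^l\le2B^{j-1}$. For a sequence $f$, define
$$A_jf(s)=B^{-j}\sum_{a_j\le a<a_{j+1}}f(s+a).$$
This is the mean of $f$ over stage $j$ of a run started at $s$.

Consider the runs that start by round $T$, and let the last one finish. This adds at most $2T/B$ rounds. For a quantity $F$ attached to each run, put
$$\langle F\rangle_j=\frac{B^j}T\,\mathbb E\sum_{\text{runs reaching stage }j}F,\qquad0\le j\le J.$$
Inside these brackets, functions of time and thresholds are evaluated at the start of the run. If $F$ is determined before the promotion decision of stage $j$, then
$$\langle F\rangle_{j+1}=\langle b_jF\rangle_j.\tag{4}$$
The stages tile time. Hence, for every deterministic $f$ with $|f|\le1$,
$$\sum_{j<J}\langle A_jf\rangle_j=\frac1T\sum_{t\le T}f(t)+O(1/B),\qquad
\sum_{j<J}\langle r_j\rangle_j=\frac1T\mathbb E\sum_{t\le T}u_t+O(1/B).\tag{5}$$

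**Lemma 1.** We have $\langle F\rangle_j=\langle F\rangle_0+O(J^{-5})$ for $F=1$ and $j\le J$. The same holds for $F=\theta_j$ and for $F=A_jf$, where $j<J$ and $|f|\le1$. In particular, $\langle1\rangle_j=1/J+O(J^{-5})$.

*Proof.* Let $F_i$ be the value in run $i$. In each case it is known when the run starts, and
$$\max_i|F_i|+\sum_i|F_{i+1}-F_i|\le V:=4T/B^j .$$
For $A_jf$ this holds because it changes by at most $2B^{-j}$ per round. For $\theta_j$ it holds because there are at most $2T/B^j$ updates, each of size at most $1/J$.

Let $\theta_{l,i}$ be the value of $\theta_l$ before run $i$. By (4) and (2),
$$\langle F\rangle_{l+1}-\langle F\rangle_l=\frac{JB^l}T\,\mathbb E\sum_i(\theta_{l,i+1}-\theta_{l,i})F_i .$$
Summation by parts bounds the inner sum by $3V$ in absolute value. Summing over $l<j$ gives at most $24J/B=24J^{-5}$. The last claim follows from (5) with $f=1$. ∎

Extend $\rho$ by zero outside $[1,2T]$, and define
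$$Q(s)=\mathbb E\sum_{j=1}^{J-1}\bigl(A_j\rho(s)-A_{j-1}\rho(s)\bigr)^2 .$$

**Lemma 2.** $\langle Q\rangle_0=O(1/J)$.

The proof is in Appendix A.

### C. The thresholds do not exceed the rewards

For all real $x$, $1-e^x+xe^x\ge0$. Take $x=\eta(r_j-\theta_j)$, multiply by $1+\eta(r_j-r_{j-1})$, and rearrange:
$$\theta_j\le r_j-r_{j-1}+b_jr_j+(1-b_j)(\eta^{-1}+\theta_j).\tag{6}$$
If $\theta_j'$ denotes the updated threshold, then
$$1-b_j=J(\theta_j-\theta_j'),\qquad(1-b_j)\theta_j=\frac J2(\theta_j^2-\theta_j'^2)+\frac{(b_j-1)^2}{2J}.$$
These expressions telescope over the runs, starting from $\theta_j=0$. Therefore, for $j<J$,
$$\bigl\langle(1-b_j)(\eta^{-1}+\theta_j)\bigr\rangle_j\le\frac{3JB^j}{\eta T}+\frac{\langle1\rangle_j}{2J}=O(J^{-2}).$$
Applying $\langle\cdot\rangle_j$ to (6) and using (4) gives
$$\langle\theta_j\rangle_j\le\langle r_j\rangle_j+\langle r_j\rangle_{j+1}-\langle r_{j-1}\rangle_j+O(J^{-2}).$$
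The two middle terms telescope in $j$ to $\langle r_{J-1}\rangle_J=O(1/J)$. By (5),
$$\sum_{j<J}\langle\theta_j\rangle_j\le\frac1T\mathbb E\sum_{t\le T}u_t+O(1/J).\tag{7}$$

### D. The thresholds reach the target

Given the past, a run reaches stage $J$ with probability $B^{-J}\Pi$, where $\Pi=\mathbb E_\nu\prod_{j<J}b_j$. The thresholds in this product are fixed when the run starts, since each is updated only after it is used. Thus $\langle\Pi\rangle_0=\langle1\rangle_J$. As $\ln\Pi\le\Pi-1$, Lemma 1 gives
$$\langle\ln\Pi\rangle_0\le O(J^{-5}).\tag{8}$$
Accessibility and Jensen's inequality give $\ln\Pi\ge\ln p+\mathbb E_{\nu'}\sum_j\ln b_j$.

Use the coupling in (3), and put $q_j=A_j\rho(s)$. The inequality $\ln(1+x)\ge x-x^2$, valid for $|x|\le\frac12$, yields
$$\sum_j\ln b_j\ge\eta\sum_j(r_j-\theta_j)-\eta^2\sum_{j\ge1}(r_j-r_{j-1})^2-1 .$$
Moreover,
$$(r_j-r_{j-1})^2\le3(q_j-q_{j-1})^2+3|r_j-q_j|+3|r_{j-1}-q_{j-1}| .$$
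Since $6\eta^2\le\eta$, it follows that
$$\sum_j\ln b_j\ge\eta\sum_j(q_j-\theta_j)-2\eta\sum_j(q_j-r_j)^+-\sum_{j\ge1}(q_j-q_{j-1})^2-1 .$$
Apply (3) with $w=a_{j+1}$, and bound the contribution of the first $a_j$ rounds by $a_j$. This gives $\mathbb E(q_j-r_j)^+\le2\delta+B^{-j}+2/B$. With $\bar\rho=\mathbb E\rho$, we obtain
$$\ln\Pi\ge\ln p+\eta\sum_j\bigl(A_j\bar\rho(s)-\theta_j\bigr)-Q(s)-O(1+\delta J).$$
Now apply $\langle\cdot\rangle_0$, and use (8) and Lemmas 1 and 2:
$$\sum_{j<J}\langle A_j\bar\rho\rangle_j\le\sum_{j<J}\langle\theta_j\rangle_j+O\Bigl(\delta+\frac{1+\ln(1/p)}J\Bigr).$$
Together with (5) and (7), this proves Proposition 1. ∎

### E. From net bits to reliable bits

Each bit appended to the buffer by the scheme is a fair bit that has influenced nothing so far. The record of a run therefore has exactly the law of a cold start.

**Lemma 3.**

(i) The probability that any packet is ever announced wrongly is at most $\epsilon/2$.

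(ii) Every frame $I$ of epoch $i$ that carries packets has reward
$$u\ge\min\{1,G(I)/(iR_0)\}-\delta_i,\qquad\delta_i=(\kappa+2\ell)/K+K/i .$$

(iii) For a modem, warm or cold, an interval $I$, and an event $\mathcal A$ of probability at least $p$,
$$\mathbb E\bigl[(G(I)-|I|R_0)^+\bigm|\mathcal A\bigr]\le\ell+3+\log(1/p).$$

*Proof.* When a fixed string is compared with fair bits, the Chernoff bound gives
$$\Pr(G\ge x)\le2^{1-x}.\tag{9}$$

(i) Imagine that a packet is continued to the end of its frame. The resulting output is independent of the wrong codewords, and the actual output is one of its at most $i^2$ nonempty prefixes. By (9), the packet is wrong with probability at most $2^Ki^22^{1-K-\kappa}$. At most $i^2$ packets start in epoch $i$. The total is at most $\sum_i\epsilon/(4i^2)<\epsilon/2$.

(ii) Before the last channel use of a packet, the true codeword has fewer than $K+\kappa$ net bits. The discarded bits and the last use add at most $2\ell$. By subadditivity, $G(I)\le(m+1)(K+\kappa+2\ell)$, which implies the claim.

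(iii) Given the receiver's state at the start of $I$ and the common symbols, at most $|\mathcal Y|^{|I|}$ output strings are possible. Given the past, the law of the bit stream is at most $2^\ell$ times the uniform law. By (9) and a union bound, $\Pr(G(I)\ge|I|R_0+\ell+1+x)\le2^{-x}$. Conditioning on $\mathcal A$ multiplies this bound by at most $1/p$. Integrating over $x$ gives the claim. ∎

### F. Conclusion of the proofs of Theorems 1 and 2

Let $U_i\in[0,i^2]$ be $i$ times the total reward in epoch $i$. At least $R_0U_i$ bits are announced in that epoch. By the Azuma–Hoeffding inequality,
$$\sum_{i\le m}U_i\ge\sum_{i\le m}\mathbb E[U_i\mid\text{earlier epochs}]-m^{11/4}\tag{10}$$
fails with probability at most $e^{-2\sqrt m}$. With probability at least $1-\epsilon$, no packet is wrong and (10) holds for all $m\ge m_0(\epsilon)$. This is the event in both theorems. It involves no competitor.

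Fix $n$. If $\Lambda>\log n$, both bounds are trivial, using Lemma 3(iii) for Theorem 1. So assume $\Lambda\le\log n$. Let $m+1=\Theta(n^{1/3})$ be the last epoch completed by time $n$, and consider the epochs $n^{1/4}\le i\le m$. They cover all but $O(n^{3/4})$ channel uses. In each of them, the first $2i$ frames of length $i$ end by time $n$. For $n\ge n_0(\epsilon)$, both $1/J$ and $\delta_i$ are $O(\log\log n/\log n)$. Put $p'=2^{-L-1}P_{\mathcal L}(\mathcal M)\,p$, so that $\ln(1/p')\le\Lambda$.

*Theorem 1.* For each of these $2i$ frames $I$, take $\rho_I=\min\{1,G_{\rm warm}(I)/(iR_0)\}$. Let $\nu_c$ and $\nu_w$ be the cold and warm laws in Definition 2. The measure $\min(\nu_w,\nu_c/p)$ has mass at least $1-\delta$. It can be enlarged to a probability law that is still below $\nu_c/p$, and this law is within $\delta$ of $\nu_w$ in total variation.

Couple these two laws so that the records agree with probability at least $1-\delta$. When they agree, Lemma 3(ii) gives $u_I\ge\rho_I-\delta_i$ in every frame of the run except the first. Hence $\rho$ is $(p',\delta+\delta_i)$-accessible. Proposition 1 and Lemma 3(iii) now give
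$$R_0\,\mathbb E[U_i\mid\text{earlier epochs}]\ge\sum_{I\text{ in epoch }i}\mathbb E\,G_{\rm warm}(I)-Ci^2R_0\Bigl(\delta+\Lambda\frac{\log\log n}{\log n}\Bigr).$$
Sum over $i$, and use (10) and the subadditivity of $G$. The omitted channel uses account for $O(\ell n^{3/4})$ net bits, and $m^{11/4}=O(n^{11/12})$. Theorem 1 follows.

*Theorem 2.* Take $\rho_I=(iR_0)^{-1}\sum_{t\in I}\rho_t$. Let $\nu'$ be the law of the rewards given that $(\mathcal M,L)$ is drawn and the event in Definition 3 occurs. On that event, the first $w$ frames of the run satisfy
$$iR_0\sum_I\rho_I\le D+\sum_IG(I).$$
By Lemma 3(ii) and (iii), condition (3) holds with
$$\delta=\delta_i+\frac{D+\ell+3+\log(1/p)}i=O\Bigl(\frac{\log\log n}{\log n}\Bigr).$$
Apply Proposition 1 with $p'$ and sum as before. ∎

## V. Proof of the lower bounds

### A. Noise at all time scales

Let $H=\lceil\log n\rceil$ and $\sigma^2=\alpha/H$, where $\alpha$ is a small absolute constant. In this section and in Appendix B, implied constants do not depend on $\alpha$.

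Give each dyadic interval $v$ of integers, of *level* $j\in\{0,\dots,H\}$ and length $2^j$, an independent variable $\xi_v\sim N(0,\sigma^2)$. Put
$$c_t=\tfrac12+\sum_{v\ni t}\xi_v,$$
and let $\phi$ denote clipping to $[\frac14,\frac34]$.

For a time $s$, put $t_0(s)=s$, and for $j\ge1$ put
$$t_j(s)=2^j\bigl(\lfloor s2^{-j}+\tfrac12\rfloor+2\bigr).$$
Then $1.5\cdot2^j<t_j(s)-s\le2.5\cdot2^j$ for $j\ge1$. The *piece* $P_j(s)=[t_j(s),t_{j+1}(s))$ is a union of $n_j\le5$ intervals of level $j$. The pieces with $j\le H$ cover $[s,n]$. Let $\zeta_j(s)$ be the sum of $\xi_v$ over these $n_j$ intervals, and let $\chi(s)=\sum_{j\le H}\zeta_j(s)$. Write $j(t)$ for the index of the piece that contains $t$.

**Lemma 4.** With probability $1-o(1)$, every window $[s,s+w)\subset[1,n]$ satisfies
$$\sum_j\zeta_j(s)^2=O(\alpha),\qquad\frac1w\sum_{t=s}^{s+w-1}\Bigl|\chi(t)-\sum_{l\ge j(t)}\zeta_l(s)\Bigr|=O(\sqrt\alpha).$$

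The proof is in Appendix B. Call such a $\xi$ *regular*.

### B. The channel and the target for part (a)

Put $\Delta=\alpha^2/H$. Each fixed $\xi$ defines a channel as follows. The input consists of a control bit and a data bit. A new *episode* starts at time $1$ and whenever the control bit is $1$.

An episode starting at $s$ draws a fresh angle $\psi_s$ uniformly from 32 equally spaced angles. Its offsets are defined recursively by
$$d_j=\Delta\cos\Bigl(\psi_s-\sum_{l<j}Z_l\Bigr),\qquad Z_l=\zeta_l(s)+n_ld_l.\tag{11}$$
At time $t$, let $d(t)=d_{j(t)}$ be the offset of the current episode. The data bit is delivered with probability $\mu_t=\phi(c_t+d(t))$ and is erased otherwise. The target is
$$\rho_t=\phi\bigl(c_t+\Delta\cos\chi(t)\bigr)-\Delta/2 .$$

The reference modem keeps the control bit at $0$ and repeats each data bit until it is delivered. Suppose that $\xi$ is regular, and that a one-letter preamble is sent at time $s$. With probability at least $1/64$, it starts an episode with $\psi_s$ within $0.1$ of $\chi(s)$ modulo $2\pi$. The angle in (11) is then within $0.1+5\alpha^2$ of $\sum_{l\ge j}\zeta_l(s)$. By Lemma 4, for small $\alpha$, every window $[s,s+w)\subset[1,n]$ then has
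$$\sum_t\mu_t\ge\sum_t\rho_t+\Delta w/4 .$$

By Hoeffding's lemma and the maximal inequality for nonnegative supermartingales, with probability at least $1-e^{-2}$ the number of deliveries is at least $\sum_t\mu_t-\Delta w/4-1/\Delta$ for all $w$. Thus the target is met with $L=1$, $p=1/128$ and $D=1+1/\Delta$.

### C. No system can select a good angle

Fix a system, and now let $\xi$ be random. Fix $s\le t$, and let $\mathcal E_s$ be the event that the episode in progress at time $t$ started at $s$. Using the offsets (11) for this $s$, put $z_v=\xi_v+d_j$ for the level-$j$ intervals that make up $P_j(s)$. Put $z_v=\xi_v$ for all other intervals.

Before time $s$, the channel uses only intervals that begin before $s$, and for these $z_v=\xi_v$. During an episode started at $s$, the delivery probability at time $t'$ is $\phi(\frac12+\sum_{v\ni t'}z_v)$. Hence $\mathcal E_s$ is determined by $z$ and by randomness independent of $(\xi,\psi_s)$. It is therefore conditionally independent of $\psi_s$ given $z$.

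For each value of $\psi_s$, the map $\xi\mapsto z$ is triangular with unit Jacobian, and $Z_j$ is the sum of $z_v$ over the intervals making up $P_j(s)$. The density of $z$ given $\psi_s$ is thus the original Gaussian density times $e^\lambda$, where
$$\lambda=\sigma^{-2}\sum_j\bigl(Z_jd_j-\tfrac12n_jd_j^2\bigr).\tag{12}$$
Taylor's theorem gives
$$\bigl|Z\cos\vartheta-\sin\vartheta+\sin(\vartheta-Z)\bigr|\le Z^2/2 .$$
With the offsets (11), the sines telescope. Whenever $\sum_jZ_j^2\le1$, we obtain, for *every* value of $\psi_s$,
$$|\lambda|\le\frac\Delta{\sigma^2}\Bigl(2+\frac12+\frac52(H+1)\Delta\Bigr)\le3\alpha .$$
For such $z$, the posterior of $\psi_s$ is within a factor $e^{6\alpha}$ of uniform. Under the uniform law, with $z$ fixed, each $d_j$ has mean zero. Finally, $\sum_jZ_j^2\le1$ whenever $\xi$ is regular. Summing over the disjoint events $\mathcal E_s$ gives
$$\mathbb E\,d(t)\le\bigl(O(\alpha)+o(1)\bigr)\Delta .$$

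Clipping matters only if $|c_t-\frac12|>\frac15$, which has probability $O(\alpha)$. Also, $\mathbb E\cos\chi(t)\ge1-O(\alpha)$. Consequently
$$\Gamma=\frac1{n\Delta}\sum_{t\le n}(\rho_t-\mu_t)$$
has mean at least $0.45$ for small $\alpha$ and large $n$. Since $\Gamma\le3/2$,
$$\Pr(\Gamma\ge1/4)\ge0.16.\tag{13}$$

### D. Conclusion of the proof of part (a)

The erasure pattern can itself carry information, and this must be accounted for. Condition on all randomness except the message and the erasure decisions. Let $P$ be the law of $Y^n$ given the message. Let $P_0$ be the law under which, independently at each time, a fair bit is output with probability $\phi(c_t)$ and an erasure otherwise. Put $\imath=\log(P(Y^n)/P_0(Y^n))$.

The increments of $\imath$ are bounded and have conditional means $\mu_t+O(\Delta^2)$. By Azuma's inequality, with probability $1-o(1)$,
$$\imath\le\sum_t\mu_t+O(n\Delta^2)+n^{2/3}.$$
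For each $y^n$, the announced bits agree with a fraction $2^{-nR[n]}$ of the messages. Hence
$$\Pr\bigl(\text{no error},\ nR[n]>\imath+\sqrt n\bigr)\le\sum_{y^n}2^{-nR[n]}P_0(y^n)\,2^{nR[n]-\sqrt n}=2^{-\sqrt n}.$$

Combine these bounds with (13). With probability at least $0.16-o(1)$, $\xi$ is regular and the system errs or has $nR[n]\le\sum_t\rho_t-n\Delta/5$. Some fixed regular $\xi$ gives this outcome probability at least $1/10$. ∎

### E. Modifications for part (b)

Put $\Delta=\alpha^2H^{-3/2}$, and draw independent uniform permutations $\tau_t$ of $\mathbb Z_3$. The input is a letter $a_t\in\mathbb Z_3$ and a data bit. Call $\tau_t(a_t)$ the *lane*. The data bit is delivered with probability $\phi(c_t+d(t))$, where $d(t)=\Delta$ in lane $0$ and $d(t)=0$ otherwise. The output also contains the *token* $\tau_{t+1}^{-1}(\tau_t(a_t))$.

For fixed $(\xi,\tau)$ this is a sequence of memoryless channels. The reference modem starts with $\tau_1^{-1}(0)$, echoes each token, and repeats erased bits. It stays in lane $0$, so its rate is the average of $\rho_t=\phi(c_t+\Delta)$.

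Now average over $\tau$. The tokens are independent and uniform. An episode starts at time $1$ and whenever the token is not echoed. The first lane is uniform, and at each later start the lane increases by a fresh uniform $\psi_s\in\{1,2\}$. Thus, given the previous lane, a new episode is in lane $0$ with probability at most $\frac12$.

Repeat Subsection C, conditioning also on all randomness independent of $(\xi,\psi_s)$; together with $z$, this determines the previous lane. When $\sum_jZ_j^2\le1$, (12) and the Cauchy–Schwarz inequality give
$$|\lambda|\le\Delta\sigma^{-2}\bigl(\sqrt{H+1}+\tfrac52(H+1)\Delta\bigr)\le3\alpha .$$
Hence $\mathbb E\,d(t)\le(\frac12+O(\alpha)+o(1))\Delta$, and (13) holds again. Subsection D applies with the tokens included in the conditioning. Fixing a suitable $(\xi,\tau)$ completes the proof. ∎

## VI. Examples of restartable systems

Let $S$ be the number of *configurations* of a modem, meaning triples of transmitter state, receiver state and buffer. Call a modem *open-loop* if $k_t$ depends only on $t$ and the transmitter ignores the outputs.

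**Proposition 2.**

(i) On a connected time-varying finite-state channel, every modem is $(L,\beta|\mathcal X|^{-L}/S,0)$-restartable.

(ii) On a fading memory channel, for every $\delta>0$ there is an $L$ such that every open-loop modem is $(L,|\mathcal X|^{-L}/S,\delta)$-restartable.

*Proof.* (i) The law of the future record is determined by the time, the channel state and the configuration. A cold start gives every pair of channel state and configuration probability at least $\beta|\mathcal X|^{-L}/S$.

(ii) Definition 2 of [1] provides an $L$ with the following property. For any two histories of length $s$ and any fixed later inputs, the two laws of the outputs after time $s+L$ are within $\delta$ in total variation.

Let $\omega$ consist of the inputs in $(s,s+L]$, the transmitter's state and buffer at time $s+L$, and all later fresh bits and common symbols. It determines all inputs after time $s$. Let $q(\omega)$ be the cold-start probability, given $\omega$, that *some* receiver state at time $s+L$ would produce a record in $\mathcal A$. Then
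$$\Pr\nolimits_{\rm warm}(\mathcal A)\le\mathbb E_{\rm warm}q+\delta .$$
If there are $S_r$ receiver states, the warm law of $\omega$ is at most $|\mathcal X|^LS/S_r$ times its cold law. Also, $\mathbb E_{\rm cold}q\le S_r\Pr_{\rm cold}(\mathcal A)$. The claim follows. ∎

*Proof of Corollary 1.* Part (a) follows from Proposition 2(i) and Theorem 1.

A block code with $M$ messages is a periodic modem. To see this, add a common uniform offset modulo $M$ to $\lfloor\log M\rfloor$ buffer bits, which makes the messages independent and uniform. The rounding loss can be made arbitrarily small by first grouping a fixed number of blocks. For each block length only finitely many codes have error probability below $\frac12$, so $\Lambda$ stays bounded even if the code depends on $n$. Part (b) now follows from Proposition 2(ii) and Theorem 1.

For (c), fix $\alpha<1/6$ and take a code of length $k$ and rate $R\le R_0$ whose $P_e(i)$ average at most $\alpha^2$ over the horizon. Call a block *bad* if it lies in an interval of blocks on which $P_e$ averages more than $\alpha$. A minimal cover by such intervals covers no block more than twice, so at most a fraction $2\alpha$ of the blocks is bad. Set $\rho_t=0$ on bad blocks and $\rho_t=R(1-h(3\alpha))$ on the others.

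After any cold start with $L=0$, Azuma's inequality shows that, with probability at least $\frac12$, the first $w$ complete blocks contain at most $\sum P_e(i)+\alpha w$ errors for all $w\ge w_0(\alpha)$. Take $w_0\ge1/\alpha$. If one of these blocks is not bad, the bit error fraction is at most $3\alpha$, including the initial partial block. So the target is met with $p=\frac12$ and $D=(w_0+2)kR$. Apply Theorem 2 and let $\alpha\to0$. ∎

For a simple example, let a control bit toggle a hidden binary state that starts at $0$. A data bit passes intact in state $0$ and is replaced by a fair coin in state $1$. This channel never forgets. Its AFB capacity is at most $\frac12$, because each position of a codeword is noiseless from exactly one of the two initial states. The theorem of [1] therefore promises at most $\frac12$. The channel is connected, so the present system attains rate $1$.

## VII. Discussion

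### A. Comparison with existing results

| Channels | Competitor | Source |
|---|---|---|
| Modulo-additive | Repeated block codes | [2] |
| Modulo-additive | Finite-state, with feedback | [4] |
| Fading memory | Repeated block codes | [1] |
| All causal | Block codes reliable from the worst history | [1] |
| Connected time-varying finite-state | Finite-state, with feedback and a clock | Theorem 1 |
| All causal | Finite-state, succeeding from each history with probability $p$ | Theorem 2 |

The present system needs no horizon. It does use full output feedback, as its competitors do, whereas [1] needs only a positive feedback rate.

### B. Stateful policies

In the model of [9], an oblivious adversary fixes rewards in $[0,1]$. A player with bandit feedback competes against $k$ policies with $S$ states each. The regret obtained there is $O(\sqrt{kS}\,T\log\log T/\log^{1/4}T)$.

**Corollary 2.** In this model the restart rule has expected regret $O\bigl(\log(2kS)\,T\log\log T/\log T\bigr)$.

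*Proof.* Start each run with a uniformly chosen policy and state, and set all rewards after round $T$ to zero. The reward sequence of the best policy is $(1/(kS),0)$-accessible. Apply Proposition 1. ∎

### C. Asymptotics

On sequences of memoryless channels, the capacity of the time-averaged channel can be approached with a polynomially small loss [3]. Theorem 3(b) shows that three transmitter states with feedback already force a polylogarithmic loss on such channels.

Two gaps remain. For Theorem 2, the upper and lower bounds differ by the factor $\log\log n$. For Theorem 1, and for the problem of [9], the optimal exponent of $\log n$ is shown only to lie in $[1,3/2]$. The reason is that a successful cold start in Theorem 3(a) matches the target cumulatively but does not reproduce a fixed record. No attempt has been made to reduce the constants or the decoding complexity.

## VIII. Conclusion

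Universal communication does not require the channel to forget its past, and it does not require the competitor to be a block code. One system matches every finite-state modem that has a positive chance of being restarted. The price is a rate loss of order at most $\log\log n/\log n$, and on general causal channels a loss of order $1/\log n$ cannot be avoided.

## Appendix

### A. Proof of Lemma 2

For $|\omega|\le\pi$, the Fourier multiplier of $A_j$ satisfies $|\hat A_j-1|\le2B^j|\omega|$ and $|\hat A_j|\le\pi/(B^j|\omega|)$. Therefore
$$|\hat A_j-\hat A_{j-1}|\le\min\Bigl\{2,\ 4B^j|\omega|,\ \frac{2\pi}{B^{j-1}|\omega|}\Bigr\}.$$
The squares sum over $j$ to $O(1)$, uniformly in $\omega$. Parseval's identity gives $\|Q\|_1=O(T)$. Since $Q\le J$, also $\|Q\|_2^2=O(JT)$.

It remains to show that runs start almost uniformly in time. For $1\le s\le T$, let $v(s)$ be the probability that a run starts at $s$, minus $1/J$. Let $v=0$ elsewhere. Let $g(a)=B^{-j}$ for $a_j\le a<a_{j+1}$ and $j<J$, and let $g=0$ elsewhere. For $|f|\le1$, Lemma 1 and (5) give
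$$\frac1T\sum_tf(t)(g*v)(t)=\sum_{j<J}\langle A_jf\rangle_0-\frac1{JT}\sum_{j<J}\sum_{s=1}^TA_jf(s)=O(J^{-4}).$$
Thus $\|g*v\|_1=O(TJ^{-4})$. Since $\|g*v\|_\infty\le J$, we get $\|g*v\|_2^2=O(TJ^{-3})$.

Next, $\operatorname{Re}\hat g=\sum_j\operatorname{Re}\hat A_j\ge\frac14$. To see this, note that
$$\sum_{a=0}^{N-1}\cos a\omega=\frac12+\frac{\sin((N-\frac12)\omega)}{2\sin(\omega/2)}$$
is nonnegative if $N|\omega|\le\pi$, and is at least $-\pi/(2|\omega|)$ otherwise. For $j\ge1$, $\operatorname{Re}\hat A_j$ is within $4/B$ of this sum divided by $N$, where $N=B^j$. Since $\hat A_0=1$,
$$\operatorname{Re}\hat g\ge1-\frac B{2(B-1)}-\frac{4J}B\ge\frac14 .$$
It follows that $\|v\|_2^2=O(TJ^{-3})$. Finally,
$$T\langle Q\rangle_0\le\|Q\|_1/J+\|v\|_2\|Q\|_2=O(T/J).\qquad∎$$

### B. Proof of Lemma 4

For fixed $s$, the $\zeta_j(s)$ are independent Gaussians of variance at most $5\sigma^2$. The chi-square tail bound gives $\sum_j\zeta_j(s)^2\le100\alpha$, except with probability $O(n^{-6})$. Assume this for all $s\le n$. Then every $|\zeta_j(s)|$ is at most $10\sqrt\alpha$.

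Fix a window and put $k=\lceil\log w\rceil$, so that $j(t)\le k$ on the window. The quantity to be bounded is
$$\sum_{l\le k}\zeta_l(t)+\sum_{l>k}\bigl(\zeta_l(t)-\zeta_l(s)\bigr)-\sum_{l=j(t)}^k\zeta_l(s).$$

The third term has mean absolute value at most
$$\frac1w\sum_{j\le k}5\cdot2^j(k-j+1)\cdot10\sqrt\alpha=O(\sqrt\alpha).$$

For the second term, $t_j(\cdot)$ changes only at odd multiples of $2^{j-1}$. The window contains at most one multiple of $2^k$. So at most one $t_j$ with $j>k$ changes in it, and at most two summands are nonzero. This term is $O(\sqrt\alpha)$.

Let $F(\xi)$ be the root mean square of the first term over the window. It is a seminorm in $\xi$, and $\mathbb EF\le\sigma\sqrt{5(H+1)}=O(\sqrt\alpha)$. Each $\zeta_l(t)$ has at most five summands, and each level-$l$ variable occurs for at most $5\cdot2^l$ values of $t$. Writing $\xi^{(l)}$ for the level-$l$ variables,
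$$F(\xi)\le\sum_{l\le k}\sqrt{25\cdot2^l/w}\;\|\xi^{(l)}\|_2\le10\|\xi\|_2 .$$
Gaussian concentration gives $F\le\mathbb EF+30\sqrt\alpha$, except with probability $e^{-4.5H}\le n^{-6}$. A union bound over the at most $n^2$ windows finishes the proof. ∎
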